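\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\csp}{\varphi}
\newcommand{\hcsp}{\widehat{\varphi}}
\newcommand{\offer}{\textsc{Offer}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\val}{val}
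\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Reg}{\mathsf{Reg}}
\DeclareMathOperator{\CReg}{\mathsf{CReg}}

\title{Learning the Best Learning Algorithm from Your Opponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a learner who must publish an algorithm for playing a repeated general-sum game, and whose opponents have private payoffs and respond to that algorithm strategically. Even when the $k$ possible opponents are known, it is NP-hard to test whether a candidate solution is feasible. Can the learner match the best algorithm by leaving the hard computation to her opponents?

We show that she can when she meets the opponents one after another. We give a polynomial-time procedure whose total payoff against any sequence of $N$ opponents of $k$ types is within $\widetilde O(\sqrt{kN})$ of that of the best learning algorithm in hindsight, with no restriction on the competing algorithm. This rate is optimal up to a logarithmic factor. The learner needs neither a prior nor a list of the types, and under a mild condition she needs to observe only actions. As a consequence, optimal commitment takes polynomial time against any opponent whose behavior can be simulated efficiently. For a single, computationally unbounded opponent, we characterize the menus that polynomial-time learning algorithms can implement. We use this to construct a near-optimal no-regret algorithm for every nondegenerate polytope game and every efficiently samplable prior, from polynomially many samples of the prior. These guarantees do not require opponents to break ties in the learner's favor.
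\end{abstract}

\section{Introduction}

Suppose we have to publish the algorithm that will bid, set prices or bargain for us, and we know nothing about the agents who will read it and play against it. Can we efficiently find the best algorithm to publish?

Arunachaleswaran, Collina and Schneider \cite{ACS25} studied this question for an $m\times n$ game and an opponent whose payoff function is drawn from an explicit list of $k$ types with known probabilities. They find the best \emph{no-regret} algorithm by solving a linear program. They find an $\eps$-optimal unconstrained algorithm in time $(mnk/\eps)^{O(\min(mn,k))}$.

Two obstacles separate these results from the question above. The first is information: a learner is seldom handed a short list of everyone she might face. The second is computation: the unconstrained problem involves deciding whether several types can be held below given payoffs simultaneously, and this is NP-hard. For the maximin objective, \cite{ACS25} get around the second obstacle by delegation. The learner assumes that the types can be held down, and an opponent who wants better treatment must demonstrate that they cannot. They ask, as a major open question, whether something similar is possible for expected utility.

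The difficulty lies in incentives. Under the maximin objective, every demonstration makes the learner more generous to all types. Under expected utility, evidence about one type can lead her to treat another type less generously, and that type will keep the evidence to himself. This paper gives two ways around the difficulty.

\subsection{Our Results}

We measure an algorithm by a \emph{robust value} (Section~\ref{sec:value}), which has a tolerance parameter $\kappa$. The robust value is at least what the algorithm guarantees against all $2\kappa$-best responses, and our running times are polynomial in $1/\kappa$. After a small perturbation of the types, it also dominates the benchmark of \cite{ACS25}, in which ties favor the learner. All of our algorithms need only a polynomial number of rounds per opponent.

\begin{enumerate}
\item Our main result concerns unconstrained commitment in normal-form games. The learner meets $N$ opponents in sequence, and may revise her algorithm between them. Their types are adversarial and unknown to her, but at most $k$ are distinct. In polynomial time she earns within
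\[
O\Big(\sqrt{kN\log(mnN/\kappa)}\Big)
\]
of the total robust value of the best learning algorithm in hindsight (Theorem~\ref{thm:general}). It suffices that she sees each opponent's type after he leaves. If no opponent can secure nearly his favorite payoff on his own, it suffices that she sees only actions.

\item Even with unlimited computation and known types, a loss of $\Omega(\sqrt{kN})$ is unavoidable (Theorem~\ref{thm:lower}). The computational hardness of the problem therefore costs at most a logarithmic factor.

\item Against a single opponent, $\eps$-optimal commitment for expected utility takes polynomial time given black-box access to the procedure that the opponent uses to respond (Corollary~\ref{cor:oracle}). That procedure may be any heuristic that does about as well as accepting the best of $k$ explicit offers.

\item We characterize the \emph{menus}, or sets of outcomes available to the opponent, of efficient randomized learners. A menu can be implemented in polynomial time if and only if responses inside it can be found in polynomial time and its support function can be approximated in polynomial \emph{space} (Theorem~\ref{thm:char}).

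\item We use this to give an efficient, $\eps$-optimal no-regret algorithm against a single unbounded opponent (Theorem~\ref{thm:nr}). It works in all nondegenerate polytope games, a class that includes generic Bayesian and extensive-form games. The prior may be any distribution sampled by a circuit of $s$ bits, so it may have $2^s$ types. The learner does not know the circuit, and uses $\widetilde O(s/\eps^2)$ samples.
\end{enumerate}

The first and third results answer the question of \cite{ACS25} positively when there are many opponents, and when the opponent can be simulated. We do not give an efficient unconstrained learner for arbitrary games against a single unbounded opponent.

For the first result, we describe a commitment by a point of a convex set in $\Rset^{2k}$, on which the payoff against each type is a single coordinate. The learner cannot test membership in this set. She keeps a log-concave distribution on a larger set, and commits to its mean. Each opponent then either pays her what she expected or, by exploiting her, exposes a violated constraint. That constraint is used only against later opponents, so he has no reason to hide it. It also removes a constant fraction of the distribution, which more than pays for the lost episode. To learn types from actions, she reserves a few rounds in which she rewards an accurate report with cooperation.

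The last two results apply when the learner has a fallback that is safe against all types at once. She can then refuse to cooperate until the opponent proves, interactively, that the outcome he requests is on the optimal menu. We show that this menu can be computed in polynomial space, although it is defined by a linear program of exponential size.

\subsection{Related Work}

Menus were introduced in \cite{ACS24}, following work on strategizing against learners \cite{DSS19}, and were extended to polytope games in \cite{ACM25}. Both papers show that no-regret menus have a common minimal element; Lemma~\ref{lem:floor} is a version of this fact with the computational properties that we need. Our closest predecessor is \cite{ACS25}. The candidate menus of Section~\ref{sec:general} and the use of Hedge to detect their infeasibility come from there, and build on \cite{Bla56,MT09}. Working with a set through an oracle that either succeeds or returns a cut is the semi-separation technique of \cite{DFF24}. Our learner has no such oracle: she obtains a cut only if a real opponent chooses to exploit her.

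In one-shot Stackelberg games, commitment against a distribution of followers is NP-hard \cite{CS06}. The online version has been studied with known types \cite{BBHP15} and with unknown types \cite{BBC26}, and learning to commit against even one unknown follower can take exponentially many interactions \cite{PSTZ19}. There the follower's computation is trivial and his response reveals little. Both facts change when the commitment is an algorithm. Pessimistic approximate best responses are studied for one-shot games in \cite{GHWX23}.

Shifting a designer's computation to the agents is a theme of \cite{CS04,AM12}. Daskalakis, Deckelbaum and Tzamos \cite{DDT14} observed that a polynomial-time seller can run any mechanism computable in polynomial space, by having an unbounded buyer prove its outcome. The use of interactive proofs in Section~\ref{sec:nr} is their idea. Unlike a seller, our learner must keep playing after a failed proof, which is why responses appear in the characterization. We also have to prove that near-optimal menus are computable in polynomial space. For this we use multiplicative weights, as in \cite{JJUW11}. For arbitrary priors, learning a near-optimal selling mechanism takes exponentially many samples \cite{DHN14}, which motivates our restriction to samplable priors.

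We also use continuous exponential weights \cite{Cov91}, cuts through approximate centroids \cite{BV04}, and response-based approachability \cite{BS15}. Eliciting preferences by letting an agent control a small share of the outcome is an idea familiar from virtual implementation \cite{AM92}.

\section{Model and Preliminaries}\label{sec:model}

\paragraph{Notation} We write $\Delta_n$ for the probability simplex, and $u(\csp)$ for $\langle u,\csp\rangle$. The support function of a compact convex set $\M$ is $h_\M(u)=\max_{\csp\in\M}u(\csp)$. The distance $\dist(\csp,\M)$ and the Hausdorff distance $d_H$ use the $\ell_1$ norm, so $\dist(\csp,\M)=\max_{\|u\|_\infty\le1}(u(\csp)-h_\M(u))$. The input parameters $\eps$ and $\kappa$ are reciprocals of positive integers. Running times are also polynomial in the bit lengths of the payoffs.

\subsection{Online Learning}

A \emph{learner} and an \emph{optimizer} play for $T$ rounds. In round $t$ they simultaneously choose $x_t\in\cX$ and $y_t\in\cY$, and each then observes the other's choice. In a \emph{polytope game}, $\cX\subseteq\Rset^m$ and $\cY\subseteq\Rset^n$ are polytopes given by rational inequalities, each with at least two vertices. In a \emph{normal-form game}, $\cX=\Delta_m$ and $\cY=\Delta_n$. Put $d=mn$.

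A payoff function is a matrix $u\in[-1,1]^{m\times n}$, with $u(x,y)=u(x\otimes y)$. The learner's payoff $u_L$ is public, and the optimizer's payoff is his \emph{type}. After rescaling and appending a constant coordinate, we may assume that $\cX$ and $\cY$ lie in the unit $\ell_1$ ball, and that some known $e$ with $\|e\|_\infty\le2$ satisfies $\langle e,x\rangle=1$ on $\cX$.

A \emph{learning algorithm} $\A$ is a possibly randomized strategy of the learner for horizon $T$. The optimizer knows $\A$ but not its coins. The learner reads each coordinate of $y_t$ to $b$ binary digits. Our algorithms choose $b$ so that $d2^{-b}\le1/(2T)$ and so that two fixed vertices of $\cY$ have different readings. Either player can then send one bit per round, by playing one of two fixed vertices.

We use the standard guarantee of Hedge \cite{CBL06}. With $K$ experts, gains in $[-1,1]$, and weights proportional to $\exp(\eta\cdot\text{cumulative gain})$, the regret after $t$ rounds is at most $(\ln K)/\eta+\eta t/2$.

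\subsection{Menus}

A \emph{correlated strategy profile} (CSP) is a point of $\cK=\conv\{x\otimes y:x\in\cX,\,y\in\cY\}$. A play of the game has CSP $\hcsp=\frac1T\sum_tx_t\otimes y_t$. The \emph{menu} $\M(\A)$ is the closure of the set of values $\E[\hcsp]$ over all adaptive, randomized strategies of the optimizer. It is convex.

A closed convex set $\M\subseteq\cK$ is \emph{valid} if for every $y\in\cY$ there is an $x\in\cX$ with $x\otimes y\in\M$. Every $\M(\A)$ is valid, because the optimizer can play $y$ in every round. A supremum over valid menus therefore covers all learning algorithms and all horizons.

The average external regret of a play is $\Reg(\hcsp)$, where
\[
\Reg(\csp)=\max_{x\in\cX}u_L(x,\csp^{\top}e)-u_L(\csp).
\]
This function is convex and $3$-Lipschitz. Let $\M_{NR}=\{\csp\in\cK:\Reg(\csp)\le0\}$. As $T\to\infty$, every limit of the menus of a no-regret algorithm is a valid subset of $\M_{NR}$.

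\subsection{The Value of a Menu}\label{sec:value}

A \emph{$\delta$-best response} of type $u$ to $\M$ is a point $\csp\in\M$ with $u(\csp)\ge h_\M(u)-\delta$. A strategy against $\A$ is a $\delta$-best response if its expected CSP is one. Let $V^+(\M,u,\delta)$ and $V^-(\M,u,\delta)$ be the largest and smallest values of $u_L$ over the $\delta$-best responses. The benchmark of \cite{ACS25} is $\sup_\M\E_uV^+(\M,u,0)$. For $\kappa>0$, define the \emph{robust value}
\[
R_\kappa(\M,u)=\frac{h_\M(u)-h_\M(u-\kappa u_L)}{\kappa}\in[-1,1].
\]

\begin{lemma}\label{lem:value}
Let $\M,\M'\subseteq\cK$ be nonempty, closed and convex, let $\kappa\in(0,1]$, and let $\delta\ge0$.
\begin{enumerate}
\item $V^-(\M,u,2\kappa)\le R_\kappa(\M,u)\le V^-(\M,u,\delta)+\delta/\kappa$.
\item The \emph{tilted} type $u^\kappa=(u+\kappa u_L)/2$ satisfies $V^+(\M,u,0)\le R_{\kappa/2}(\M,u^\kappa)\le V^+(\M,u,2\kappa)$.
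\item $R_\kappa(\M,u)$ is nonincreasing in $\kappa$ on $(0,\infty)$. Moreover,
\[
|R_\kappa(\M,u)-R_\kappa(\M,u')|\le\frac{2\|u-u'\|_\infty}{\kappa},\qquad
|R_\kappa(\M,u)-R_\kappa(\M',u)|\le\frac{3\,d_H(\M,\M')}{\kappa}.
\]
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:value}. By the first part, the learner receives nearly the robust value from \emph{every} sufficiently good response. By the second, applying our theorems to tilted types gives guarantees against the benchmark of \cite{ACS25}. A tilted type is an optimizer who resolves near-ties in the learner's favor.

\subsection{Plans}

Let $q=\lceil\sqrt T\rceil$. A \emph{plan} $\pi$ is a list of at most $d+1$ pairs of vertices $(x_j,y_j)$, with nonnegative integer multiplicities $k_j$ that sum to $q$. Its CSP is $\csp(\pi)=\sum_j(k_j/q)\,x_j\otimes y_j$. By Carath\'eodory's theorem and rounding, every CSP is within $(d+1)/q$ of the CSP of a plan. In a normal-form game, such a plan is found by rounding the entries of the CSP.

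To \emph{follow} a plan, the learner repeats a cycle of $q$ rounds in which pair $j$ is scheduled $k_j$ times. She stops as soon as her reading of the optimizer's action differs from the reading of the scheduled action. Completed cycles contribute only reading errors, and the last cycle has at most $q$ rounds. Summing over the rounds in which she follows the plan therefore gives
\begin{equation}\label{eq:plan}
\Big\|\sum_t\big(x_t\otimes y_t-\csp(\pi)\big)\Big\|_1\le2q+1\le5\sqrt T.
\end{equation}

\subsection{Main Results}

We consider two problems.
\begin{enumerate}
\item \textbf{(General commitment).} There are $N$ episodes of $T$ rounds each. In episode $j$ the learner publishes an algorithm, and a new optimizer of type $u^{(j)}$ plays against it, producing the CSP $\hcsp^{(j)}$. An adversary may choose $u^{(j)}$ after seeing the algorithm. The learner wants to minimize her \emph{commitment regret}
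\[
\CReg=\sup_{\M\text{ valid}}\ \sum_{j=1}^NR_\kappa(\M,u^{(j)})-\sum_{j=1}^Nu_L(\hcsp^{(j)}).
\]
\item \textbf{(No-regret commitment).} There is one optimizer, with type drawn from a prior $\cD$. The learner wants a no-regret algorithm $\A$ that nearly maximizes $R_\kappa(\M(\A),\cD):=\E_{u\sim\cD}R_\kappa(\M(\A),u)$.
\end{enumerate}
Section~\ref{sec:general} treats the first problem and Section~\ref{sec:nr} the second. The two sections are independent.

\section{Optimal General Commitment}\label{sec:general}

In this section the game is in normal form. Call a type $u$ \emph{$\gamma$-sensitive} if every column of $u$ has an entry that is at least $\gamma$ below the largest entry of $u$. Such an optimizer cannot come within $\gamma$ of his favorite payoff by a pure action without the learner's help. A generic type is $\gamma$-sensitive for some $\gamma>0$. Our goal is the following theorem.

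\begin{theorem}\label{thm:general}
Suppose the $N$ optimizers have at most $k\le N$ distinct types, and each plays a $\delta$-best response. Suppose also that one of the following holds.
\begin{enumerate}
\item[(a)] The learner is told each optimizer's type after his episode.
\item[(b)] The learner observes only actions, and all types are $\gamma$-sensitive for a known $\gamma>0$.
\end{enumerate}
There is a polynomial $P$ in $m,n,N,1/\kappa$ (and $1/\gamma$ in case (b)) and a randomized learner, who is given $u_L$ and these parameters along with $k$ and $T$, with the following properties. She uses time $\poly(P,\log T)$ in each round and between episodes. Whenever $T\ge P$ and $\delta\le1/P$,
\[
\E[\CReg]=O\Big(\sqrt{kN\log(mnN/\kappa)}\Big).
\]
\end{theorem}

We first describe the algorithms that the learner publishes. We then show how she chooses among them when she has approximate knowledge of past types, and finally how she obtains that knowledge from actions.

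\subsection{Candidate commitments}

The learner keeps a list $u_1,\dots,u_\ell$ of types, with $\ell\le k$. Put $b_i=u_i-\kappa u_L$. For $v\in\Rset^\ell$, define the candidate menu
\[
\cC(v)=\{\csp\in\Delta_{mn}:b_i(\csp)\le v_i\text{ for all }i\}.
\]
Let $\cZ$ be the set of pairs $(v,w)\in[-2,3]^\ell\times[-2,1]^\ell$ such that for every $i$,
\begin{equation}\label{eq:offer}
\text{some }\csp_i\in\cC(v)\text{ satisfies }u_i(\csp_i)\ge v_i+\kappa w_i.
\end{equation}
The set $\cZ$ is convex, and linear programming decides membership and finds the points $\csp_i$. The coordinate $w_i$ is a target for the learner's payoff against type $i$. Indeed, any $\csp\in\cC(v)$ that this type weakly prefers to $\csp_i$ has $\kappa u_L(\csp)=u_i(\csp)-b_i(\csp)\ge\kappa w_i$.

The definition of $\cZ$ ignores whether $\cC(v)$ is valid. For $p\in\Delta_\ell$, let $\val(p)=\min_x\max_y\sum_ip_ib_i(x,y)$. We call the inequality $\langle p,v\rangle\ge\val(p)$ a \emph{cut}. The next lemma shows that every valid menu is represented by a box in $\cZ$ that no cut can touch.

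\begin{lemma}\label{lem:box}
Let $N\ge2$, let $\M$ be valid, and put $v_i^*=h_\M(b_i)$ and $w_i^*=R_\kappa(\M,u_i)$. The box
\[
\cB(\M)=\prod_i\Big[v_i^*,\,v_i^*+\frac\kappa N\Big]\times\prod_i\Big[w_i^*-\frac2N,\,w_i^*-\frac1N\Big]
\]
is contained in $\cZ$ and satisfies every cut.
\end{lemma}
\begin{proof}
Let $(v,w)\in\cB(\M)$. The range constraints hold because $|v_i^*|\le2$ and $|w_i^*|\le1$. Let $\csp_i$ maximize $u_i$ over $\M$. Then $\csp_i\in\M\subseteq\cC(v)$, and $u_i(\csp_i)=v_i^*+\kappa w_i^*\ge v_i+\kappa w_i$. So $(v,w)\in\cZ$.

Given $p$, the minimax theorem provides a $y$ with $\sum_ip_ib_i(x,y)\ge\val(p)$ for all $x$. Choosing $x$ with $x\otimes y\in\M$ gives $\val(p)\le\langle p,v^*\rangle\le\langle p,v\rangle$.
\end{proof}

For $(v,w)\in\cZ$, the deterministic learning algorithm $\offer(v,w)$ has three steps.
\begin{enumerate}
\item The optimizer uses $\lceil\log_2k\rceil$ rounds to name an index $i$. An invalid index is read as $1$.
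\item The learner follows a plan that approximates the point $\csp_i$ of \eqref{eq:offer}.
\item If the optimizer deviates, the learner spends the remaining rounds running Hedge over the $\ell$ types, with gains $b_i(x_t,y_t)-v_i$. When Hedge proposes $p^t$, she plays a minimizer $x_t$ in the definition of $\val(p^t)$. If $\val(p^t)>\langle p^t,v\rangle$, she \emph{records} the cut given by $p^t$.
\end{enumerate}
Hedge is tuned to the horizon $T$. Its gains and weights are rounded to accuracy $1/T$, which adds $O(1)$ to its regret.

An optimizer \emph{accepts} offer $i$ if he names $i$ and never deviates. His \emph{shortfall} $D$ is the amount by which his realized average payoff falls below the payoff of accepting his favorite offer, or zero if it does not fall below. Since $\offer$ is deterministic, no play gives him more than his best-response value. A $\delta$-best response therefore has $\E[D]\le\delta$.

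\begin{lemma}\label{lem:episode}
There is a $\beta=O((mn+\log k)/\sqrt T)$ with the following property. If the optimizer's type $u$ satisfies $\|u-u_i\|_\infty\le\sigma$, and $\offer(v,w)$ records no cut, then
\[
u_L(\hcsp)\ge w_i-\frac{2\sigma+2\beta+D}{\kappa}.
\]
\end{lemma}
\begin{proof}
We first bound $\sum_t(b_i(x_t,y_t)-v_i)$. The first step contributes $O(\log k)$. All offers lie in $\cC(v)$, so by \eqref{eq:plan} the second step contributes $O(mn\sqrt T)$. In the third step no cut is recorded, so in each round Hedge gains at most $\val(p^t)-\langle p^t,v\rangle\le0$, up to rounding. Its regret bound shows that this step contributes $O(\sqrt{T\log(2k)})$. Hence $b_i(\hcsp)\le v_i+\beta$.

Accepting offer $i$ produces a CSP within $\beta$ of $\csp_i$. Thus $u(\hcsp)\ge u(\csp_i)-\beta-D$, and \eqref{eq:offer} gives $u_i(\hcsp)\ge v_i+\kappa w_i-2\sigma-\beta-D$. The lemma follows from $\kappa u_L=u_i-b_i$.
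\end{proof}

\subsection{Choosing a commitment}

We need to compute approximate means of log-concave distributions.

\begin{lemma}\label{lem:mean}
Let $\cP\subseteq\Rset^K$ be a convex body with a membership oracle, which contains a given ball of radius $\rho_0$ and has diameter at most $\rho_1$. Let $\mu$ have density proportional to $e^{\langle c,z\rangle}$ on $\cP$. In time $\poly(K,\rho_1/\rho_0,\rho_1\|c\|_2,N)$ one can compute $\bar z\in\cP$ such that, with probability at least $1-1/N^2$:
\begin{enumerate}
\item for every linear $f$, $|f(\bar z)-\E_\mu f|$ is at most $1/N$ times the standard deviation of $f$;
\item every closed halfspace containing $\bar z$ has $\mu$-measure at least $1/e-1/N$.
\end{enumerate}
\end{lemma}
\begin{proof}
One can sample within total variation distance $\zeta$ of $\mu$ in time polynomial in these parameters and $1/\zeta$ \cite{AK91,LV06}. Let $\bar z$ be the average of $8KN^4$ samples, with total sampling error at most $1/(2N^2)$. In coordinates where $\mu$ has mean zero and identity covariance, exact samples give $\E\|\bar z\|_2^2=1/(8N^4)$. By Markov's inequality, $\|\bar z\|_2\le1/(2N)$ except with probability $1/(2N^2)$. This proves the first claim.\footnote{Polynomially many bits of precision suffice. Every unit functional has standard deviation at least $2^{-\poly}$, so the spare factor of two absorbs moving $\bar z$ slightly toward the given ball and rounding it.}

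Each nonzero linear functional has a log-concave distribution. Such a variable is at most its mean with probability at least $1/e$, and its density is at most the reciprocal of its standard deviation \cite{LV07}. The second claim now follows from the first.
\end{proof}

Suppose for now that after episode $j$ the learner receives an estimate $\tilde u^{(j)}\in[-1,1]^d$ of the type. Call the estimate \emph{$r$-accurate} if $\|\tilde u^{(j)}-u^{(j)}\|_\infty\le r$. Set
\[
\Lambda=k\ln(15N^2/\kappa),\qquad\eta=\sqrt{\Lambda/N}.
\]
The learner runs Algorithm~\ref{alg:general}. When the list grows, earlier cuts are kept, with coefficient zero on the new coordinate.

\begin{algorithm}[ht]
\caption{Learning the optimal general commitment}\label{alg:general}
\begin{algorithmic}[1]
\STATE Start with no types and no cuts.
\FOR{$j=1,\dots,N$}
\STATE Let $\cP$ be the set of points of $\cZ$ that satisfy all stored cuts.
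\STATE Let $\mu$ have density proportional to $\exp(\eta\sum_ic_iw_i)$ on $\cP$, and compute $(\bar v,\bar w)$ by Lemma~\ref{lem:mean}.
\STATE Publish $\offer(\bar v,\bar w)$ and receive $\tilde u^{(j)}$. (If the list is empty, publish any algorithm and put $D_j=0$.)
\IF{no listed type is within $2r$ of $\tilde u^{(j)}$ in $\ell_\infty$}
\STATE If $\ell<k$, append $\tilde u^{(j)}$ to the list with counter $c_{\ell+1}=0$. \COMMENT{a \emph{new} episode}
\ELSIF{a cut was recorded}
\STATE Store the first recorded cut. \COMMENT{a \emph{cut} episode}
\ELSE
\STATE Increase $c_i$ by one, for a listed $u_i$ within $2r$ of $\tilde u^{(j)}$. \COMMENT{an \emph{ordinary} episode}
\ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

The algorithm runs in polynomial time. Membership in $\cP$ is decided by linear programming, and by Lemma~\ref{lem:box} the set $\cP$ always contains the explicitly known box $\cB(\Delta_{mn})$.

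\begin{lemma}\label{lem:regret}
Outside an event of probability at most $1/N$, every run of Algorithm~\ref{alg:general} in which all estimates are $r$-accurate satisfies
\[
\CReg\le16\sqrt{\Lambda N}+\frac{N(12r+2\beta)}{\kappa}+\frac1\kappa\sum_{j=1}^ND_j,
\]
where $D_j$ is the shortfall in episode $j$.
\end{lemma}
\begin{proof}
If $\eta>1/8$, the bound follows from $\CReg\le2N$. So assume $\eta\le1/8$, which implies $N\ge64$. Assume also that all calls to Lemma~\ref{lem:mean} succeed. Two accurate estimates of the same type are within $2r$ of each other. Hence there are at most $k$ new episodes, and each one extends the list.

We track the potential
\[
\Psi=\int_{\cP}\exp\Big(\eta\sum_ic_iw_i\Big)\,dv\,dw,
\]
which we define to be $1$ while the list is empty.

\emph{A new episode multiplies $\Psi$ by at most $15$.} Adding a type adds a constraint to $\cC(v)$. So deleting the two new coordinates maps the new set $\cP$ into the old one. The new coordinates range over a rectangle of area $15$, and the integrand does not depend on them.

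\emph{A cut episode multiplies $\Psi$ by at most $e^{-1/4}$.} The stored cut has $\val(p)>\langle p,\bar v\rangle$. It removes the whole halfspace $\langle p,v\rangle\le\langle p,\bar v\rangle$, whose measure is at least $1/e-1/64>1-e^{-1/4}$.

\emph{An ordinary episode with index $i$ multiplies $\Psi$ by at most $\exp(\eta\bar w_i+\frac{3\eta}{2N}+\frac98\eta^2)$.} The factor is $\E_\mu e^{\eta w_i}$, and $w_i$ lies in an interval of length $3$. Apply Hoeffding's lemma and the first part of Lemma~\ref{lem:mean}.

Now fix a valid menu $\M$. At the end of the run, $\cP$ contains $\cB(\M)$, whose volume is at least $(\kappa/N^2)^k$. Write $i(j)$ for the index used in an ordinary episode $j$, and $\bar w^{(j)}$ for the targets in that episode. Then
\[
\ln\Psi\ge k\ln(\kappa/N^2)+\eta\sum_{j\text{ ordinary}}\Big(R_\kappa(\M,u_{i(j)})-\frac2N\Big).
\]
If there are $C$ cut episodes, comparing this with the three upper bounds gives
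\begin{equation}\label{eq:potential}
\sum_{j\text{ ordinary}}\Big(R_\kappa(\M,u_{i(j)})-\bar w^{(j)}_{i(j)}\Big)\le\frac\Lambda\eta+\frac98\eta N+4-\frac C{4\eta}.
\end{equation}

In an ordinary episode, $\|u^{(j)}-u_{i(j)}\|_\infty\le3r$ and no cut is recorded. By Lemmas~\ref{lem:value} and~\ref{lem:episode}, the quantity $R_\kappa(\M,u^{(j)})-u_L(\hcsp^{(j)})$ exceeds the corresponding term of \eqref{eq:potential} by at most $(12r+2\beta+D_j)/\kappa$. In every other episode this quantity is at most $2$. The cut episodes thus cost at most $2C\le C/(4\eta)$, which the last term of \eqref{eq:potential} cancels. What remains is $\frac{17}8\sqrt{\Lambda N}+4+2k\le16\sqrt{\Lambda N}$. The bound holds for all valid $\M$ simultaneously.
\end{proof}

\subsection{Learning types from actions}

Adding a constant to a type, or scaling it by a positive factor, does not change its best responses. So we aim to recover a normalized type. Let $\bar u$ be the average entry of $u$, let $\mathbf1$ be the all-ones matrix, and put
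\[
\nu=\|u-\bar u\mathbf1\|_2,\qquad\hat u=(u-\bar u\mathbf1)/\nu,
\]
where $\|\cdot\|_2$ is the entrywise Euclidean norm. A $\gamma$-sensitive type has $\gamma/2\le\nu\le\sqrt d$.

\begin{lemma}\label{lem:elicit}
For every horizon $T_1$ there is an efficient deterministic learning algorithm that extracts a report $z\in[-1,1]^d$ from the optimizer's actions, with the following guarantee. If a $\gamma$-sensitive optimizer's realized average payoff is $D'$ below his best-response value, then
\[
\|z-\hat u\|_2^2\le\frac{16md}{\gamma^2}(D'+2\beta_1),\qquad\text{where }\beta_1=O\big(d\log(dT_1)/\sqrt{T_1}\big).
\]
\end{lemma}
\begin{proof}
Let $\lambda=\gamma/(4m)$. In $O(d\log(dT_1))$ rounds, the optimizer names a pair of pure actions $(a,a')$ and a rational matrix $z$ whose entries sum to zero and which has $\|z\|_2\le1$. An invalid message is replaced by a fixed valid one. The learner follows a plan that approximates the CSP
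\[
\psi=(1-\lambda)\,(a\otimes a')+\lambda\,(\mathbf1+z)/d.
\]
After a deviation, she plays the uniform distribution in all remaining rounds.

Let $u_{\max}$ be the largest entry of $u$, and put $H=(1-\lambda)u_{\max}+\lambda(\bar u+\nu/d)$. By naming his favorite pair and a matrix within $1/T_1$ of $\hat u$, the optimizer obtains at least $H-\beta_1$.

Now consider any message, and put $L=\lambda\gamma\|z-\hat u\|_2^2/(4d)$. Since $\|z-\hat u\|_2^2\le2-2\langle\hat u,z\rangle$, we have
\[
u(\psi)\le H-\frac{\lambda\nu}{d}\big(1-\langle\hat u,z\rangle\big)\le H-L.
\]
Against the uniform distribution, sensitivity limits his payoff in each round to
\[
u_{\max}-\gamma/m=u_{\max}-4\lambda\le H-2\lambda\le H-L.
\]
Here we used $H\ge u_{\max}-2\lambda$ and $L\le\lambda\gamma/d\le2\lambda$. By \eqref{eq:plan}, his average payoff is at most $H-L+\beta_1$ whenever he deviates, and also if he never does. Hence $L\le D'+2\beta_1$, as claimed.
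\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume $N\ge3$. In case (a), apply Lemma~\ref{lem:regret} with $r=0$. The exceptional event contributes at most $2$ to the expectation, and $\E[D_j]\le\delta$. For a large enough polynomial $P$, we have $N(2\beta+\delta)/\kappa\le1$.

In case (b), each episode begins with $T_1=\lceil T/N\rceil$ rounds of the algorithm of Lemma~\ref{lem:elicit}. The remaining rounds are used for Algorithm~\ref{alg:general}, with tolerance $\kappa'=\kappa/\lceil\sqrt d\rceil$, radius $r=\kappa'/N$, and the report $z$ as its estimate. We analyze it with the normalized types $\hat u^{(j)}$. This can only raise the benchmark, since
\[
R_\kappa(\M,u)=R_{\kappa/\nu}(\M,\hat u)\le R_{\kappa'}(\M,\hat u).
\]

Within an episode the two phases do not interact, because the report is used only afterwards. So the optimizer's loss relative to his best-response value is a weighted average of two nonnegative losses, one for each phase. It follows that $\E[D']\le N\delta$ in the first phase. In the second phase his expected shortfall is at most $2\delta$, which is at most $4\delta/\gamma$ in the units of $\hat u$.

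By Lemma~\ref{lem:elicit}, Markov's inequality and a union bound, the probability that some report is not $r$-accurate is at most
\[
\frac{16mdN(N\delta+2\beta_1)}{\gamma^2r^2}.
\]
For a large enough polynomial $P$, this is at most $1/N$, and also $N(12r+2\beta+4\delta/\gamma)/\kappa'=O(1)$. The two exceptional events contribute $O(1)$ to the expected regret. The first phases cost at most $2NT_1/T=O(1)$ in total. Lemma~\ref{lem:regret} now gives the theorem.
\end{proof}

The dependence on $k$ and $N$ is tight up to the logarithm when the tolerances are small. The proof of the next theorem is in Appendix~\ref{app:lower}.

\begin{theorem}\label{thm:lower}
For all even $k\le N$, there is a $2\times(k+2)$ game with $k$ types, each $\frac12$-sensitive, with the following property. If the optimizers have independent uniform types and play $\delta$-best responses, then every learner has $\E[\CReg]\ge\sqrt{kN}/12-(\kappa+2\delta)N$. This holds even if she knows the list of types, is told each type after its episode, and has unlimited computation.
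\end{theorem}

We close this section by returning to a single opponent. Lemma~\ref{lem:regret} never assumes that an optimizer finds a best response. It asks only that his shortfall be small, and he can ensure this by comparing $k$ offers.

\begin{corollary}\label{cor:oracle}
Let $\cD$ be a prior on at most $k$ types, available through samples. Let $B$ be any procedure that, given a type and an algorithm $\offer(v,w)$, plays with expected shortfall at most $\eps\kappa/2$. Let $T\ge\poly(m,n,k,1/\eps,1/\kappa)$. With oracle access to $B$, the learner can compute in time $\poly(m,n,k,1/\eps,1/\kappa,T)$ a random algorithm whose expected payoff against $B$ is at least $\sup_{\M\text{ valid}}R_\kappa(\M,\cD)-\eps$.
\end{corollary}
\begin{proof}
Simulate Algorithm~\ref{alg:general} with $r=0$ for $N=\widetilde O(k/\eps^2)$ episodes, drawing independent types from $\cD$ and using independent runs of $B$. Output the algorithm of a uniformly random episode. Each type is independent of the algorithm it faces, so the expected payoff of the output is $\frac1N\sum_j\E\,u_L(\hcsp^{(j)})$. By Lemma~\ref{lem:regret}, this is at least $\sup_\M R_\kappa(\M,\cD)-\eps$.
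\end{proof}

\section{Optimal No-Regret Commitment}\label{sec:nr}

We now consider a single unbounded optimizer, and allow polytope games and exponentially many types. The linear program of \cite{ACS25} is unavailable here for two reasons. It has variables for every type. It also needs each type's Stackelberg value, which is NP-hard to compute in Bayesian games \cite{CS06}.

Call a prior \emph{$s$-samplable} if it is the output distribution of a Boolean circuit that is described by $s$ bits and reads $s$ random bits. Call a game \emph{nondegenerate} if no vertex of $\cX$ that is a best response to some $y$ has the same payoff as another vertex against all of $\cY$. This follows from the assumption in \cite{ACS24,ACM25} that no action is weakly dominated.

\begin{theorem}\label{thm:nr}
There is a randomized learning algorithm $\A$ that is given a nondegenerate polytope game, the parameters $s,\kappa,\eps,T$, and $O((s+\log(1/\eps))/\eps^2)$ independent samples from an unknown $s$-samplable prior $\cD$, with the following properties. Here $P$ is a polynomial in the size of the game, $s$, $1/\kappa$ and $1/\eps$.
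\begin{enumerate}
\item It uses time $\poly(P,\log T)$ per round.
\item Its total external regret is at most $P\sqrt T$ on every play.
\item With probability at least $1-\eps$ over the samples, for all $T\ge P$,
\[
R_\kappa(\M(\A),\cD)\ge\sup\{R_\kappa(\M,\cD):\M\text{ valid},\ \M\subseteq\M_{NR}\}-\eps.
\]
\end{enumerate}
\end{theorem}

The samples are part of the published algorithm. To prove the theorem, we determine which menus can be implemented efficiently, and then show that a near-optimal menu is among them.

\subsection{Menus of efficient algorithms}

Consider a family of nonempty closed convex sets $\M_I\subseteq\cK$, indexed by strings $I$ that include a description of $\cX$ and $\cY$. The family is \emph{efficiently implementable} if some randomized learning algorithm $\A$, given $(I,\eps,T)$, uses time $\poly(|I|,1/\eps,\log T)$ per round and satisfies $d_H(\M(\A),\M_I)\le\eps$ for all $T\ge\poly(|I|,1/\eps)$. The bound on $T$ matters: without it, a learner could spread an exponential computation over her first rounds.

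\begin{theorem}\label{thm:char}
A family $(\M_I)$ is efficiently implementable if and only if both of the following hold.
\begin{enumerate}
\item[(R)] A randomized algorithm, given $I$, $\eps$ and a rational $y\in\cY$, outputs $\rho(y)\in\cX$ with $\E\dist(\rho(y)\otimes y,\M_I)\le\eps$, in time polynomial in its input length and $1/\eps$.
\item[(S)] An algorithm, given $I$, $\eps$ and a rational $u\in[-1,1]^d$, computes $h_{\M_I}(u)$ to within $\eps$, in space polynomial in its input length and $1/\eps$.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity is proved in Appendix~\ref{app:necessity}. Assume (R) and (S), and write $\M=\M_I$.

The function $u\mapsto u(\csp)-h_\M(u)$ is $2$-Lipschitz in $\ell_\infty$. Maximizing it over a grid of mesh $\eps/4$, with $h_\M$ computed to within $\eps/2$, estimates $\dist(\csp,\M)$ to within $\eps$ in polynomial space. Call a plan \emph{approved} if this estimate for $\csp(\pi)$ is at most $2\eps$. Every plan within $\eps$ of $\M$ is approved, and every approved plan is within $3\eps$ of $\M$.

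Approval is a language in PSPACE. By the theorem $\mathrm{IP}=\mathrm{PSPACE}$ \cite{LFKN92,Sha92}, it has an interactive proof with a polynomial-time verifier, perfect completeness, and soundness error at most $\eps$. The learner runs Algorithm~\ref{alg:implement}, whose final loop is the procedure of \cite{BS15}. Each saddle point in it is found by linear programming.

\begin{algorithm}[ht]
\caption{Implementing a menu}\label{alg:implement}
\begin{algorithmic}[1]
\STATE Receive a plan $\pi$, and act as the verifier in a proof that $\pi$ is approved.
\STATE If the proof is accepted, follow $\pi$ until the optimizer deviates.
\STATE Set $E=0\in\Rset^d$.
\FOR{each remaining round $t$}
\STATE Find a saddle point $(x_t,y_t^*)$ of $\langle E,x\otimes y\rangle$, where $x\in\cX$ minimizes and $y\in\cY$ maximizes.
\STATE Play $x_t$, and put $\psi_t=\rho(y_t^*)\otimes y_t^*$.
\STATE Add to $E$ a vector $\xi_t\in(2^{-b}\mathbb Z)^d$ with $\|\xi_t-(x_t\otimes y_t-\psi_t)\|_1\le1/T$.
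\ENDFOR
\end{algorithmic}
\end{algorithm}

In each round of the loop, the saddle point property gives $\langle E,x_t\otimes y_t\rangle\le\langle E,\psi_t\rangle$. Also $\|\xi_t\|_2\le3$ and $\|E\|_2\le3T$. Therefore
\[
\|E+\xi_t\|_2^2\le\|E\|_2^2+2\cdot3T\cdot\tfrac1T+9=\|E\|_2^2+15.
\]
The sum of $x_t\otimes y_t-\psi_t$ over the loop thus has $\ell_1$ norm at most $\sqrt{15dT}+1$.

Extend the definition of $\psi_t$ to the other rounds. Let it be a fixed point of $\M$ during the first step, and $\csp(\pi)$ while the plan is followed. The first step lasts $\poly(|I|,1/\eps,\log T)$ rounds. Together with \eqref{eq:plan}, this gives a polynomial $Q=\poly(|I|,1/\eps)$ such that on every play,
\begin{equation}\label{eq:tracking}
\Big\|\hcsp-\frac1T\sum_{t=1}^T\psi_t\Big\|_1\le\frac Q{\sqrt T}.
\end{equation}

An unapproved plan is accepted with probability at most $\eps$, and $\cK$ has diameter at most $2$. So (R) and convexity give $\dist(\E\hcsp,\M)\le5\eps+Q/\sqrt T$ for every strategy of the optimizer. Conversely, each $\csp\in\M$ is within $(d+1)/q$ of a plan, and this plan is approved once $(d+1)/q\le\eps$. An optimizer who proves this and never deviates obtains a CSP within $\eps+Q/\sqrt T$ of $\csp$. Rescaling $\eps$ completes the proof.
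\end{proof}

\subsection{Finding the optimal menu in polynomial space}

Call a family of polytopes \emph{listable} if each is the convex hull of a set of rational \emph{listed points} of polynomial encoding length, and being listed can be decided in polynomial space. We can maximize a linear function over a listable polytope in polynomial space by enumeration, returning the first optimal listed point. In particular, listable families satisfy (S).

Call a vertex $x$ of $\cX$ \emph{essential} if it is the unique best response to some point of $\cY$. Define
\[
\cF_{BR}=\conv\{x\otimes y:x\text{ is essential and is a best response to }y\}\subseteq\M_{NR}.
\]

\begin{lemma}\label{lem:floor}
In a nondegenerate game:
\begin{enumerate}
\item every valid $\M\subseteq\M_{NR}$ contains $\cF_{BR}$;
\item a deterministic polynomial-time algorithm maps each rational $y\in\cY$ to a $\rho(y)$ with $\rho(y)\otimes y\in\cF_{BR}$;
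\item $\cF_{BR}$, $\M_{NR}$ and $\cK$ are listable.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $x$ is a best response to $y$ and the unique best response to $y'$. Then it is the unique best response to $y_\theta=(1-\theta)y+\theta y'$ for all $\theta\in(0,1]$. A valid $\M$ contains some $x'\otimes y_\theta$, and $\M\subseteq\M_{NR}$ forces $x'=x$. Letting $\theta\to0$ proves the first claim.

For the second, compute points $y_1,\dots,y_p\in\cY$ that span the linear span of $\cY$. By a sequence of linear programs, let $\rho(y)$ lexicographically maximize $(u_L(x,y),u_L(x,y_1),\dots,u_L(x,y_p))$ over $x\in\cX$. The maximizers form a face whose vertices are best responses to $y$ and have equal payoffs against all of $\cY$. By nondegeneracy, this face is one vertex. For small $\theta>0$, it is the unique best response to $(y+\sum_i\theta^iy_i)/(1+\sum_i\theta^i)$, so it is essential.

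The third claim is proved in Appendix~\ref{app:listable}.
\end{proof}

It therefore suffices to optimize over the menus that lie between two listable polytopes.

\begin{lemma}\label{lem:pspace}
Let $\cF\subseteq\cG\subseteq\cK$ be listable, and let $\cD$ be sampled by a given $s$-bit circuit. There is a polytope $\M$ with $\cF\subseteq\M\subseteq\cG$, listable in space polynomial in the input length, $1/\kappa$ and $1/\eps$, such that $R_\kappa(\M,\cD)\ge R_\kappa(\M',\cD)-\eps$ for every closed convex $\M'$ between $\cF$ and $\cG$.
\end{lemma}
\begin{proof}
Let $u_r$ be the output of the circuit on $r\in\Omega=\{0,1\}^s$. Put $a_r=u_r/2$ and $b_r=(u_r-\kappa u_L)/2$, and let
\[
J(\M)=2^{-s}\sum_r\big(h_\M(a_r)-h_\M(b_r)\big)=\tfrac\kappa2R_\kappa(\M,\cD).
\]
Let $J^*$ be the supremum of $J$ between $\cF$ and $\cG$, and let $\zeta=\eps\kappa/2$. We need $J(\M)\ge J^*-\zeta$.

\emph{A zero-sum game.} One player picks an assignment $\Phi=(\csp_r)_{r\in\Omega}\in\cG^\Omega$. The other picks, for each $r$, a distribution $\lambda_r$ on $\Omega\cup\{\bot\}$. Put $g_r(\Phi,j)=b_r(\csp_j)$ for $j\in\Omega$, and $g_r(\Phi,\bot)=h_\cF(b_r)$. These numbers lie in $[-1,1]$. The first player's payoff is
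\[
\Gamma(\Phi,\lambda)=2^{-s}\sum_r\Big(a_r(\csp_r)-\sum_j\lambda_r(j)\,g_r(\Phi,j)\Big),
\]
which is affine in $\Phi$.

Let $\M(\Phi)=\conv(\cF\cup\{\csp_r:r\in\Omega\})$. Its support function at $b_r$ is $\max_jg_r(\Phi,j)$, and at $a_r$ it is at least $a_r(\csp_r)$. Hence $J(\M(\Phi))\ge\min_\lambda\Gamma(\Phi,\lambda)$. On the other hand, $\max_\Phi\Gamma(\Phi,\lambda)\ge J^*$ for every $\lambda$. To see this, take any $\M'$ between $\cF$ and $\cG$, and let $\csp_r$ maximize $a_r$ over $\M'$. Then $g_r(\Phi,j)\le h_{\M'}(b_r)$ for all $j$, so $\Gamma(\Phi,\lambda)\ge J(\M')$.

\emph{Solving the game.} For $t=1,\dots,K$, where $K=\lceil16(s+1)/\zeta^2\rceil$, define
\[
\lambda_r^t(j)\propto\exp\Big(\frac\zeta4\sum_{t'<t}g_r(\Phi^{t'},j)\Big),\qquad
c_j^t=a_j-\sum_r\lambda_r^t(j)\,b_r.
\]
Up to an additive constant, $\Gamma(\Phi,\lambda^t)=2^{-s}\sum_{j\in\Omega}c_j^t(\csp_j)$. Let $\csp_j^t$ be the first listed point of $\cG$ that maximizes a deterministic approximation of $c_j^t$, accurate to $\zeta/4$ in $\ell_\infty$. The assignment $\Phi^t=(\csp^t_j)_j$ then satisfies $\Gamma(\Phi^t,\lambda^t)\ge J^*-\zeta/2$.

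Each $\lambda_r$ is updated by Hedge, with average regret at most $\zeta/2$. So the average assignment $\bar\Phi$ satisfies, for every $\lambda$,
\[
\Gamma(\bar\Phi,\lambda)=\frac1K\sum_t\Gamma(\Phi^t,\lambda)\ge\frac1K\sum_t\Gamma(\Phi^t,\lambda^t)-\frac\zeta2\ge J^*-\zeta.
\]
We take $\M=\M(\bar\Phi)$.

\emph{Space.} To compute $\csp_j^t$, it suffices to find each $\lambda_r^t(j)$ to within $2^{-s}\zeta/8$. We loop over $r$, over the $2^s+1$ experts, and over $t'<t$. We store only running sums, and recompute each earlier point $\csp_{j'}^{t'}$ when it is needed. All exponents lie in $[-K,K]$, so polynomially many bits of precision suffice. Each call uses polynomial space and returns a listed point of $\cG$, and the recursion has depth at most $K$.

Each $\bar\csp_r$ is an average of $K$ listed points. It therefore has polynomial length and is computable in polynomial space. These points and the listed points of $\cF$ form a listing of $\M$.
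\end{proof}

We now combine the pieces.

\begin{proof}[Proof of Theorem~\ref{thm:nr}]
Interpret every string $C\in\{0,1\}^s$ as a sampling circuit, replacing malformed outputs by the zero matrix. Let $\M_C$ be the menu given by Lemma~\ref{lem:pspace} for this circuit, with $\cF=\cF_{BR}$, $\cG=\M_{NR}$ and accuracy $\eps/4$. Let $\M$ be the first of these $2^s$ menus that maximizes the average of $R_\kappa(\M_C,u)$ over the samples.

By Hoeffding's inequality and a union bound, with probability at least $1-\eps$ all $2^s$ averages are within $\eps/4$ of their expectations. One of the circuits samples $\cD$. By Lemma~\ref{lem:floor}, it follows that $R_\kappa(\M,\cD)$ is within $3\eps/4$ of the supremum in the theorem.

Let $I$ consist of the game, the samples, and $s,1/\kappa,1/\eps$ in unary. The menu $\M$ is listable, because the best circuit can be found by enumeration in polynomial space. So (S) holds. Since $\cF_{BR}\subseteq\M$, Lemma~\ref{lem:floor} gives (R) with no error. Theorem~\ref{thm:char} now implements $\M$ to within Hausdorff distance $\eps\kappa/12$. By Lemma~\ref{lem:value}, this changes the robust value by at most $\eps/4$.

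For the regret bound, add one test to the first step of Algorithm~\ref{alg:implement}: the learner rejects $\pi$ if $\Reg(\csp(\pi))>3(d+1)/q$. She checks this herself by linear programming. The plans used in the proof of Theorem~\ref{thm:char} are within $(d+1)/q$ of $\M\subseteq\M_{NR}$, so they pass. Now $\Reg(\psi_t)\le3(d+1)/q$ in every round, even if a false proof is accepted. By \eqref{eq:tracking}, the total regret is at most $3(d+1+Q)\sqrt T$.
\end{proof}

We end with two remarks. First, the same proof solves the \emph{unconstrained} problem of \cite{ACS25}, for all samplable priors, when the learner knows a punishment that works for all types. By this we mean an action $x_0$ with $\max_yu(x_0,y)=\max_y\min_xu(x,y)$ for every type $u$ in the support. Refusing to trade is an example, when the optimizer can also walk away. Every valid $\M$ has $h_\M(u)\ge\max_y\min_xu(x,y)$. So adding $x_0\otimes\cY$ to $\M$ leaves $h_\M(u)$ unchanged and cannot decrease $V^+(\M,u,0)$. Run the proof on tilted types with $\cF=x_0\otimes\cY$, $\cG=\cK$ and $\rho\equiv x_0$, omitting the regret test. By Lemma~\ref{lem:value}, with probability at least $1-\eps$ over the samples,
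\[
\E_uV^+(\M(\A),u,2\kappa)\ge\sup_{\M\text{ valid}}\E_uV^+(\M,u,0)-\eps.
\]

Second, unlike Section~\ref{sec:general}, this section relies on the optimizer's computational power, since producing the proof may take him exponential time. Against an optimizer who cannot produce it, the learner keeps her regret bound but not the optimality guarantee. We leave open which classes of priors admit a near-optimal learner against which the optimizer can also best-respond efficiently.

\begin{thebibliography}{GHWX23}

\bibitem[ACM+25]{ACM25} E.~R. Arunachaleswaran, N.~Collina, Y.~Mansour, M.~Mohri, J.~Schneider, and B.~Sivan. Swap regret and correlated equilibria beyond normal-form games. arXiv:2502.20229, 2025.

\bibitem[ACS24]{ACS24} E.~R. Arunachaleswaran, N.~Collina, and J.~Schneider. Pareto-optimal algorithms for learning in games. In \emph{EC}, 2024.

\bibitem[ACS25]{ACS25} E.~R. Arunachaleswaran, N.~Collina, and J.~Schneider. Learning to play against unknown opponents. In \emph{EC}, 2025. arXiv:2412.18297.

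\bibitem[AK91]{AK91} D.~Applegate and R.~Kannan. Sampling and integration of near log-concave functions. In \emph{STOC}, 1991.

\bibitem[AM92]{AM92} D.~Abreu and H.~Matsushima. Virtual implementation in iteratively undominated strategies: Complete information. \emph{Econometrica}, 60(5), 1992.

\bibitem[AM12]{AM12} P.~D. Azar and S.~Micali. Rational proofs. In \emph{STOC}, 2012.

\bibitem[BBC+26]{BBC26} M.~Bollini, F.~Bacchiocchi, S.~Coutts, M.~Castiglioni, and A.~Marchesi. Learning in Bayesian Stackelberg games with unknown follower's types. arXiv:2602.00771, 2026.

\bibitem[BBHP15]{BBHP15} M.-F. Balcan, A.~Blum, N.~Haghtalab, and A.~D. Procaccia. Commitment without regrets: Online learning in Stackelberg security games. In \emph{EC}, 2015.

\bibitem[Bla56]{Bla56} D.~Blackwell. An analog of the minimax theorem for vector payoffs. \emph{Pacific Journal of Mathematics}, 6(1), 1956.

\bibitem[BS15]{BS15} A.~Bernstein and N.~Shimkin. Response-based approachability with applications to generalized no-regret problems. \emph{Journal of Machine Learning Research}, 16, 2015.

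\bibitem[BV04]{BV04} D.~Bertsimas and S.~Vempala. Solving convex programs by random walks. \emph{Journal of the ACM}, 51(4), 2004.

\bibitem[CBL06]{CBL06} N.~Cesa-Bianchi and G.~Lugosi. \emph{Prediction, Learning, and Games}. Cambridge University Press, 2006.

\bibitem[Cov91]{Cov91} T.~M. Cover. Universal portfolios. \emph{Mathematical Finance}, 1(1), 1991.

\bibitem[CS04]{CS04} V.~Conitzer and T.~Sandholm. Computational criticisms of the revelation principle. In \emph{EC}, 2004.

\bibitem[CS06]{CS06} V.~Conitzer and T.~Sandholm. Computing the optimal strategy to commit to. In \emph{EC}, 2006.

\bibitem[DDT14]{DDT14} C.~Daskalakis, A.~Deckelbaum, and C.~Tzamos. The complexity of optimal mechanism design. In \emph{SODA}, 2014. arXiv:1211.1703.

\bibitem[DFF+24]{DFF24} C.~Daskalakis, G.~Farina, M.~Fishelson, C.~Pipis, and J.~Schneider. Efficient learning and computation of linear correlated equilibrium in general convex games. arXiv:2412.20291, 2024.

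\bibitem[DHN14]{DHN14} S.~Dughmi, L.~Han, and N.~Nisan. Sampling and representation complexity of revenue maximization. In \emph{WINE}, 2014.

\bibitem[DSS19]{DSS19} Y.~Deng, J.~Schneider, and B.~Sivan. Strategizing against no-regret learners. In \emph{NeurIPS}, 2019.

\bibitem[GHWX23]{GHWX23} J.~Gan, M.~Han, J.~Wu, and H.~Xu. Robust Stackelberg equilibria. In \emph{EC}, 2023.

\bibitem[JJUW11]{JJUW11} R.~Jain, Z.~Ji, S.~Upadhyay, and J.~Watrous. QIP = PSPACE. \emph{Journal of the ACM}, 58(6), 2011.

\bibitem[LFKN92]{LFKN92} C.~Lund, L.~Fortnow, H.~Karloff, and N.~Nisan. Algebraic methods for interactive proof systems. \emph{Journal of the ACM}, 39(4), 1992.

\bibitem[LV06]{LV06} L.~Lov\'asz and S.~Vempala. Fast algorithms for logconcave functions: Sampling, rounding, integration and optimization. In \emph{FOCS}, 2006.

\bibitem[LV07]{LV07} L.~Lov\'asz and S.~Vempala. The geometry of logconcave functions and sampling algorithms. \emph{Random Structures \& Algorithms}, 30(3), 2007.

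\bibitem[MT09]{MT09} S.~Mannor and J.~N. Tsitsiklis. Approachability in repeated games: Computational aspects and a Stackelberg variant. \emph{Games and Economic Behavior}, 66(1), 2009.

\bibitem[PSTZ19]{PSTZ19} B.~Peng, W.~Shen, P.~Tang, and S.~Zuo. Learning optimal strategies to commit to. In \emph{AAAI}, 2019.

\bibitem[Sch86]{Sch86} A.~Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem[Sha92]{Sha92} A.~Shamir. IP = PSPACE. \emph{Journal of the ACM}, 39(4), 1992.

\end{thebibliography}

\appendix

\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:value}}\label{app:value}

Write $h=h_\M$, and recall that $|u_L|\le1$ on $\cK$.

Let $\csp$ maximize $u-\kappa u_L$ over $\M$. Then $u(\csp)\ge h(u-\kappa u_L)-\kappa\ge h(u)-2\kappa$, so $\csp$ is a $2\kappa$-best response. Also $\kappa R_\kappa(\M,u)=h(u)-u(\csp)+\kappa u_L(\csp)\ge\kappa u_L(\csp)$. This gives the first inequality of part 1. For the second, any $\delta$-best response $\csp'$ shows that $h(u-\kappa u_L)\ge h(u)-\delta-\kappa u_L(\csp')$.

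For part 2, note that $R_{\kappa/2}(\M,u^\kappa)=(h(u+\kappa u_L)-h(u))/\kappa$. Evaluating $u+\kappa u_L$ at an exact best response of $u$ gives the lower bound. A maximizer $\csp$ of $u+\kappa u_L$ is a $2\kappa$-best response of $u$, and it satisfies $\kappa u_L(\csp)\ge h(u+\kappa u_L)-h(u)$. This gives the upper bound.

In part 3, monotonicity follows from the convexity of $\kappa\mapsto h(u-\kappa u_L)$. The Lipschitz bounds follow from $|h(u)-h(u')|\le\|u-u'\|_\infty$ and $|h_\M(u)-h_{\M'}(u)|\le\|u\|_\infty\,d_H(\M,\M')$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

There are $k/2$ items. The learner chooses to sell or to refuse. The optimizer chooses one item or none, and a payment in $\{0,1\}$. The learner's payoff is the payment. For each item $g$ there is a low type with value $\theta=1/2$ and a high type with value $\theta=1$. Such a type receives $\theta$ if he chooses $g$ and the learner sells, and in all cases he loses the payment. Refusal gives him at most zero, so each type is $\frac12$-sensitive.

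Fix a published algorithm and an item. Let $a$ be the expected fraction of rounds in which the low type obtains the item. Let $p_l$ and $p_h$ be the expected average payments of the two types. The low type can guarantee zero, so $p_l\le a/2+\delta$. The high type can imitate the low type, so $1-p_h\ge a-p_l-\delta$. Hence $p_l+p_h\le1+3\delta$. The learner's expected total payoff is therefore at most $(\frac12+\frac32\delta)N$.

Now choose a price $\pi_g\in\{1/2,1\}$ for each item. Let $\M$ be the convex hull of all CSPs in which the learner refuses, together with one CSP for each $g$ in which $g$ is sold at expected payment $(1-\kappa)\pi_g$. This menu is valid. For a type who wants $g$ and has $\theta\ge\pi_g$,
\[
h_\M(u)=\theta-(1-\kappa)\pi_g,\qquad h_\M(u-\kappa u_L)=\theta-(1-\kappa^2)\pi_g.
\]
So $R_\kappa(\M,u)=(1-\kappa)\pi_g$ for this type. The robust value is nonnegative for all other types.

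Let $S_g$ be the number of high arrivals for item $g$ minus the number of low arrivals. Choosing the better price for each item in hindsight, the benchmark is at least $N/2+\frac12\sum_g\max(S_g,0)-\kappa N$. Each $S_g$ is symmetric, with variance $\sigma^2=2N/k\ge2$ and fourth moment at most $\sigma^2+3\sigma^4\le4\sigma^4$. H\"older's inequality gives $\E|S_g|\ge\sigma/2$, so $\E\max(S_g,0)\ge\sigma/4$. The expected regret is at least $k\sigma/16-(\kappa+2\delta)N$, and $k\sigma/16\ge\sqrt{kN}/12$. \qed

\subsection{Necessity in Theorem~\ref{thm:char}}\label{app:necessity}

Let $\A$ implement $\M=\M_I$ to within $\eps$ at a horizon $T=\poly(|I|,1/\eps)$.

For (R), simulate $\A$ against the constant action $y$, and let $\bar x$ be its average action. Then $\E[\bar x]\otimes y\in\M(\A)$. Let $\rho(y)$ be the average of $\lceil m/\eps^2\rceil$ independent copies of $\bar x$. Since $\|\bar x\|_2\le1$, we have $\E\|\rho(y)-\E\bar x\|_1\le\eps$. Hence $\E\dist(\rho(y)\otimes y,\M)\le2\eps$.

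For (S), we may assume that readings are within $\eps$ of the true actions in $\ell_1$, since $\A$ can ignore extra digits. Linear programming decides whether a string is the reading of some point of $\cY$. A \emph{history} $H$ is a sequence of learner actions, written in lowest terms, and readings.

For a complete history, let $W(H)$ be the product of two numbers. The first is the probability that $\A$ plays these actions when given these readings, which we find by enumerating its coins. The second is the average payoff under $u$, computed from the readings and rounded to a multiple of $\eps$. For a shorter history, let
\[
W(H)=\max_{\text{readings }\tilde y}\ \sum_xW(H,x,\tilde y).
\]
By backward induction, the value of $W$ at the empty history is the optimizer's optimal expected rounded payoff. This is within $2\eps$ of $h_{\M(\A)}(u)$, and so within $3\eps$ of $h_\M(u)$. The recursion has depth $T$, and each level uses polynomial space. Rescaling $\eps$ gives both conditions. \qed

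\subsection{Proof of Lemma~\ref{lem:floor}, part 3}\label{app:listable}

We use the standard relation between the two descriptions of a rational polytope \cite[Theorem 10.2]{Sch86}. If a polytope is defined by inequalities that each have encoding length at most $B$, then its vertices have length polynomial in $B$ and the dimension. The converse also holds. Neither bound depends on the number of inequalities or vertices.

The polytope $\cK$ is listed by the products of vertices of $\cX$ and $\cY$. It is therefore defined by inequalities of polynomial length. So is $\M_{NR}$, which adds one inequality for each vertex of $\cX$. Hence the vertices of $\M_{NR}$ have polynomial length, and we list all rational points of $\M_{NR}$ up to that length. We test $\Reg(\csp)\le0$ by linear programming. We test $\csp\in\cK$ by enumerating sets of $d+1$ vertex pairs and solving a linear program for each.

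For a vertex $x$ of $\cX$, consider the polytope
\[
\big\{(y,\theta)\in\cY\times[0,1]:u_L(x,y)\ge u_L(x',y)+\theta\text{ for all vertices }x'\ne x\big\}.
\]
The vertex $x$ is essential exactly when this polytope has a vertex with $\theta>0$. Its face $\theta=0$ is the set of points $y$ to which $x$ is a best response. All its vertices have polynomial length, and membership in it can be tested in polynomial space. So we can list $\cF_{BR}$ by the products $x\otimes y$ in which $x$ is essential and $y$ is a point of this face of at most that length. \qed

\end{document}
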